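\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}}
\def\Tr{\mathop{\rm Tr}}
\def\dv{\mathop{\rm div}}

\begin{document}

\title{Long-range order restored by long-range forces in randomly confined nematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a director in a weak random anisotropy in $4-\epsilon$ dimensions,
allowing for unequal Frank constants and for a long-range interaction of the
bound charge $\dv{\bf n}$. The known renormalization-group equations lack a
diagram that makes the twist constant grow when splay is stiff. With the complete
one-loop equations, the Frank constants of a short-range nematic become equal for
all initial $K_1\ge K_2$. A splay kernel $|q|^{-s}$ preserves quasi-long-range
order if $s<5\epsilon/8$. If $s>5\epsilon/7$ it produces true long-range order,
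although the harmonic fluctuations diverge. For dipole forces ($s=2$) a
leading-logarithm resummation gives an ordered phase with
$K_2\sim L^{1/(3\ln^2\epsilon)}$ and $K_3\sim L^{5\epsilon/7}$. We thus predict a
lower critical dimension below four for disordered polar nematics and dipolar
amorphous ferromagnets.
\end{abstract}

\maketitle

An ordered medium with a continuous symmetry is easily deformed by impurities. A
porous matrix deflects the director of a nematic, and local crystal fields deflect
the magnetization of an amorphous ferromagnet \cite{HPZ}. By the Imry-Ma argument
\cite{IM} the deflections accumulate and destroy long-range order (LRO) in $D\le4$
dimensions. Many such media also have long-range forces. Every ferromagnet has a
dipole interaction, and its electric analog is very strong in ferroelectric
nematics \cite{NF}. These forces suppress splay, but in the harmonic approximation
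they leave the twist-bend mode untouched. One therefore expects the Imry-Ma
conclusion to survive. Its rigorous versions \cite{AW,DHP} do not apply, however,
because they require invariance under rotations of the order parameter alone.

For short-range forces the functional renormalization group (RG) \cite{DF}
predicts quasi-long-range order (QLRO), that is, power-law correlations, in the
random-anisotropy (RA) Heisenberg model at $D=4-\epsilon$ \cite{PRB}. Feldman
\cite{F} placed confined nematics in the same universality class, and left open
what long-range forces do to this state. Later work treated two loops
\cite{LW,TT} and correlated disorder \cite{FK}, with a single stiffness. Dipole
forces were studied in disordered two-dimensional XY magnets \cite{F97}, and their
possible stabilizing role in the bulk was raised in Ref.~\cite{AGP}. We know of no
RG treatment of the bulk problem.

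The present paper supplies one. We first complete the one-loop equations of
Ref.~\cite{F}. We then bound their solutions analytically, both for short-range
forces and for a weak long-range tail. Finally we treat dipole forces, for which a
resummation is needed. LRO is restored because disorder makes the soft mode stiff.
Anomalous elasticity of this general kind is known in polymer nematics
\cite{Toner}, disordered smectics \cite{RT} and nematic gels \cite{XR}. The
mechanism found here is a quenched relative of the van der Waals contribution to
the Frank energy \cite{DDK}. As in Ref.~\cite{F}, the results are RG results for
small $\epsilon$ and weak disorder. Temperature is irrelevant, and topological
defects, whose weight is nonperturbatively small \cite{F}, are omitted.

The elastic energy of the three-component unit vector ${\bf n}$ is
\be\label{E}
E=\frac12\int d^Dx\left[K_2(\nabla{\bf n})^2+A(\dv{\bf n})^2
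+B(({\bf n}\nabla){\bf n})^2+K_0(\partial_4{\bf n})^2\right],
\ee
where $A=K_1-K_2$ and $B=K_3-K_2$. Following Ref.~\cite{F}, $\nabla$ acts on
$x,y,z$ and $\partial_4$ on the other $1-\epsilon$ coordinates. The splay constant
may have a nonlocal part: $K_1(q)=K_1^{\rm loc}+g_0|q|^{-s}$, with both terms
nonnegative. An ordinary nematic has $g_0=0$, and we then put $s=0$. Unscreened
dipole forces have $s=2$; the shape-dependent $q=0$ term is dropped. The random
potential has the correlator $R({\bf nn}')\delta({\bf x}-{\bf x}')$. Initially $R$
is a multiple of the Legendre polynomial $P_2$, up to a constant. The variance of
each component of the random torque is $\Delta=R'(1)$.

We eliminate modes up to the scale $L=e^l$ without rescaling the energy, and write
$\eta_i=d\ln K_i/dl$ and
\be\label{def}
r=\frac{K_1}{K_2},\quad b=\frac{K_3}{K_2},\quad
\sigma=\frac{1+1/r}{2},\quad\lambda=\frac{\ln r}{r-1},\quad
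w=\frac{\Delta e^{\epsilon l}}{8\pi^2K_3^{3/2}K_0^{1/2}},\quad C=wb\sigma .
\ee
A shell $dl$ contributes $C\,dl$ to the variance of each transverse component of
${\bf n}$. Consequently \cite{F}
\be\label{corr}
\langle P_2({\bf n}(0){\bf n}(L))\rangle\sim e^{-6S(\ln L)},\qquad
S(l)=\int_0^lC\,dl' .
\ee
Linear growth of $S$ means QLRO, and bounded $S$ means LRO.

The origin of the stiffening is seen most simply for $r\gg1$. Let $H$ be the
Hessian of (\ref{E}) about a slow director ${\bf n}'$. Relaxation of the fast modes
in the random torque changes the mean energy by
\be\label{dE}
\delta E=-\frac{\Delta}{2}\Tr H^{-1}.
\ee
If ${\bf n}'$ is tilted from the $z$ axis by $\bm\theta$, the splay modes have the
spectrum $M+K_1\Pi$, where $M=K_3q_z^2+K_0q_4^2$ and
$\Pi=({\bf q}_\perp-q_z\bm\theta)^2$. This is the Hamiltonian of a planar particle
in a magnetic field of magnitude $|q_zt|$, where
$t={\bf n}'\,{\rm curl}\,{\bf n}'$ is the twist. The Euler-Maclaurin sum over its
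Landau levels gives the diamagnetic correction \cite{Landau}
\be\label{Landau}
\delta\Tr(\Pi+m^2)^{-1}=-\frac{q_z^2t^2}{24\pi m^4}
\ee
per unit area. With $m^2=M/K_1$, Eq.~(\ref{dE}) yields $\eta_2=wr/12$. Thus $K_2$
is pulled upward by $K_1$. If $K_1$ grows with the scale, so does $K_2$, and $C$
can decay.

For the systematic calculation we use the background-field method
\cite{Polyakov,PRB}. Take ${\bf n}'=(\sin\theta,0,\cos\theta)$ and
${\bf n}={\bf n}'\sqrt{1-\phi^2}+\bm\phi$, with
$\bm\phi=\alpha\,\partial_\theta{\bf n}'+\psi\hat{\bf y}$. Writing
$\partial_n={\bf n}'\nabla$, we have
\begin{align}
\phi H\phi={}&K_2[(\nabla\alpha)^2+(\nabla\psi)^2-\psi^2(\nabla\theta)^2]
+K_0[(\partial_4\alpha)^2+(\partial_4\psi)^2-\psi^2(\partial_4\theta)^2]
+A[(\dv\bm\phi)^2+\phi^2\partial_n\dv{\bf n}']\nonumber\\
&+B[(\partial_n\alpha+\bm\phi\nabla\theta)^2+(\partial_n\psi)^2
+2\partial_n\theta\;\bm\phi\nabla\alpha+(\alpha^2-2\phi^2)(\partial_n\theta)^2].
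\label{H}
\end{align}
We expand (\ref{dE}) to second order in a wave $\theta$ whose wave vector ${\bf k}$
lies along $x$, $y$, $z$ or $x_4$. These four choices measure $K_1$, $K_2$, $K_3$
and $K_0$. The terms of $H$ quadratic in $\theta$ contribute
\be\label{tad}
\frac{d}{dl}(K_1,K_2,K_3,K_0)=C\,(K_3-2K_1,\;K_3-2K_2,\;K_1+K_2-3K_3,\;-K_0).
\ee
These are exactly the equations of Ref.~\cite{F}. But $H$ also has a term linear in
$\theta$. Between the momenta ${\bf p},{\bf p}'={\bf q}\pm{\bf k}/2$ it is the
$2\times2$ matrix
\be\label{V}
V=-A(p_z{\bf p}_\perp{\bf e}^T+p_z'{\bf e}\,{\bf p}_\perp'^T)
+B[p_zp_x'+p_xp_z'+{\bf e}(p_z{\bf k}_\perp+k_z{\bf p}_\perp)^T
-(p_z'{\bf k}_\perp+k_z{\bf p}'_\perp){\bf e}^T],
\ee
where ${\bf e}=\hat{\bf x}$. It produces a bubble diagram of the same order in
$\Delta$ as (\ref{tad}):
\be\label{bub}
\delta K=\frac\Delta2\int_q\frac{\partial Y}{\partial M},\qquad
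Y=\hbox{coefficient of $k^2$ in }\tr[G({\bf p})VG({\bf p}')V^T].
\ee

To evaluate it we measure the constants in units of $K_2$, so that $A=r-1$ and
$B=b-1$, and put $X=q_\perp^2$. The propagator $G$ has the eigenvalues
$G_1=1/(rX+M)$ along ${\bf q}_\perp$ and $G_2=1/(X+M)$ across it. For a
logarithmic integral, $\Delta\int_q$ becomes $wb\,dl\int_0^\infty dX$ at $M=1$,
with the angular averages $K_3q_z^2\to1/2$, $K_3^2q_z^4\to3/8$ and
$K_3K_0q_z^2q_4^2\to1/8$. Total derivatives in ${\bf q}$ do not contribute. At
$k=0$ we have $V=q_zV_0$. In the eigenbasis of $G$ the matrix $V_0$ has the
diagonal elements $2B'q_x$ and $2Bq_x$, where $B'=b-r$, and the off-diagonal
elements $Aq_y$.

For ${\bf k}$ along $x_4$ the vertex is independent of $k$, and
\[
Y=-2K_0^2q_4^2q_z^2X(2B'^2G_1^4+2B^2G_2^4+A^2G_1^2G_2^2).
\]
For ${\bf k}$ along $z$ the diagonal elements give multiples of
$\int X(3G_i^5-G_i^3/2)dX=0$. The off-diagonal ones give the $k^2$ term of
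$X(Aq_z+Bk)^2G_1(q_z)G_2(q_z-k)$, which we integrate with a Feynman parameter
$\tau$. For ${\bf k}$ along $x$ we have
$V/q_z=2bq_x-[G^{-1}({\bf p})-G^{-1}({\bf p}')]/k$. The terms containing the
bracket are independent of $k$ after a shift of ${\bf q}$, which leaves
\[
Y=b^2q_z^2[\tr G^2-2q_x^2\tr(\partial_{q_x}G)^2],\qquad
\int Y\,dX=-b^2q_z^2(\sigma-\lambda)/M .
\]
For ${\bf k}$ along $y$ we have $V/q_z=V_0+k\gamma J$, where $\gamma=B+A/2$ and
$J=\hat{\bf x}\hat{\bf y}^T-\hat{\bf y}\hat{\bf x}^T$. With a dot for
$\partial/\partial q_y$,
\[
Y/q_z^2=-\tfrac12\tr(\dot GV_0)^2+\tr[\dot G(2\gamma J-\tfrac12\dot V_0)GV_0]
+2\gamma^2G_1G_2 .
\]
The angle-averaged $X$ integrals of these three terms are $-\Theta_1/2M$,
$\Theta_2/M$ and $2\gamma^2\lambda/M$, where
\begin{align*}
\Theta_1&=\tfrac23(B'^2/r+B^2)+B'(1/r-3+2r\lambda)+B(r-3+2\lambda)
+(6r+6BB'+A^2/2)(\sigma-\lambda),\\
\Theta_2&=A^2(\sigma+\lambda)/4-4\gamma[(r+1)\lambda-2+b(\sigma-\lambda)].
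\end{align*}

Let $g$ be the nonlocal part of $K_1$ at the running scale. A nonanalytic kernel
is renormalized only through the field \cite{Sak}, and the length of the averaged
${\bf n}$ decreases at the rate $C$. Hence $d\ln g/dl=s-2C$. Collecting all terms
we obtain, to first order in $\epsilon$ and $s$,
\begin{align}
\eta_1&=sg/K_1+C(b/r-2)+wb^2(\sigma-\lambda)/(4r),\label{e1}\\
\eta_2&=C(b-2)+w(c_0+c_1B+c_2B^2),\label{e2}\\
\eta_3&=C\Big(\frac{r+1}{b}-3\Big)
-\frac w2\int_0^1\frac{(B+A\tau)^2-A^2\tau(1-\tau)/2}{(r-A\tau)^2}\,d\tau
=w\Big[F_3+b\Big(\lambda-\frac52-\frac1{2r}\Big)-\frac{b^2}{2r}\Big],\label{e3}\\
\eta_0&=-C+\frac{w}{12}\left[(1-b/r)^2+(1-b)^2+3(r+1)\lambda-6\right],\label{e0}
\end{align}
where
\[
c_0=\frac r{12}+\frac{17}{24}-\frac1{24r}-\frac{2r+1}4\lambda,\qquad
c_1=\Big(r+\frac12\Big)\lambda+\frac{11}{12r}-\frac{29}{12},\qquad
c_2=\frac{23}{12}\sigma-\frac94\lambda .
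\]
The limits of $\eta_i/w$ at $b\to0$ are
\be\label{F}
F_2=\frac{r+49}{12}-\frac32(r+2)\lambda,\qquad F_3=1+\frac{5r-3}4\lambda,\qquad
F_0=\frac{r+1}4\lambda-\frac13 .
\ee
At large $r$ we recover $F_2\approx r/12$, in agreement with the Landau-level
argument. The bubble is quadratic in $A$ and $B$, so the linear stability found in
Ref.~\cite{F} is unaffected. For anisotropy of order one it is as large as the
terms (\ref{tad}).

The flow of the disorder follows from two uniform replicas ${\bf n}_a,{\bf n}_b$.
It is the equation of Ref.~\cite{DF} with anisotropic propagators:
\be\label{R}
\partial_lR=C\nabla_{\bf n}^2R+\frac12\int_q\tr(G_aR_{ab}G_bR_{ab}^T).
\ee
Here $\nabla^2_{\bf n}$ is the Laplacian on the sphere, $R_{ab}$ is the matrix of
mixed derivatives of $R({\bf n}_a{\bf n}_b)$, and the integral is taken per unit
$l$. As usual we consider solutions that have at most a cusp $|\vartheta|^3$ in
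the angle $\vartheta$ between the replicas. We need only three consequences of
(\ref{R}):
\be\label{D}
\Delta\ge\Delta(0)e^{-6S},\qquad \frac{dW}{dl}\le-C\Delta\le-3CW,\qquad
\frac{d\ln\Delta}{dl}\le\eta_0 ,
\ee
where $R=\sum_{j\ \rm even}R_jP_j$ with $R_j\ge0$, and $W=R(1)-R_0$.

The last term of (\ref{R}) is the covariance of the relaxation energy, so its
Legendre coefficients are nonnegative. Thus $\partial_lR_j\ge-j(j+1)CR_j$. Also
$\Delta=\sum j(j+1)R_j/2\ge3W\ge3R_2$, with equalities at $l=0$. This gives the
first inequality. Next write $R_{ab}=\Delta-\mu$ in parallel frames, with
$\mu=O(\vartheta)$. Then
$\nabla_{\bf n}^2R=-2\Delta+\tr\mu+\Delta\vartheta^2/2+O(\vartheta^3)$. We use
$G_aG_b+G_bG_a=G_a^2+G_b^2-(G_a-G_b)^2$ and the fact that $\Delta\int_qG^2$ is $C$
times the unit matrix. The terms linear in $\mu$ cancel, and
\[
\partial_lR=-C\Delta+\frac{\vartheta^2\Delta}2
\Big[C-\frac\Delta2\int_qq_z^2\tr(GV_0G)^2\Big]+\frac12\int_q\tr(G\mu)^2
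+O(\vartheta^3).
\]
The value at $\vartheta=0$ gives the second inequality. The bracket equals
$-\eta_0$ and the cusp term $\tr(G\mu)^2$ is nonnegative, which gives the third.

From now on $r\ge1$, as in real nematics. This condition is preserved, since at
$r=1$ we have $\eta_1-\eta_2=sg/K_1+wB^2/3\ge0$. Put $\xi=1-1/r$. The standard
bounds $2/(r+1)\le\lambda\le r^{-1/2}\le\sigma$ give $c_2\ge-\sigma/3$ and
$c_1\ge-2\xi/3$. They also give $c_0\ge(1-r^{-1/2})^2(2r-8\sqrt r-1)/24$. The
factor $2r-8\sqrt r-1$ is at least $-9$ and is positive for $r>25$, so
$c_0\ge-\xi/4$. Therefore
\be\label{low}
\frac{\eta_2}{wb}\ge\sigma(b-2)-\frac{\xi/4+2\xi B/3+\sigma B^2/3}{b}
\qquad(b\ge1).
\ee

Consider first short-range forces. We show that the ratio $\max(r/b,r,b)$ of the
largest Frank constant to the smallest strictly decreases unless $r=b=1$. If
$b\le1$, the quantity $(\eta_3-\eta_1)/(wb)$ is a decreasing function of $b$. Its
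value at $b=1$ is
\[
\frac{5r+1}{4}\lambda-\frac12-\frac{5+5/r-2\lambda}{8r}\ge\frac32-\frac12-1=0,
\]
with equality only at $r=1$. If $1\le b\le r$, then $B/b\le\xi$ and
$\eta_1/(wb)\le\sigma(b/r-2)+\xi/8$. With $\sigma\ge1/2$, Eq.~(\ref{low}) gives
$\eta_2-\eta_1\ge w\xi(1/8+B/24+B^2/3)$. If $b\ge r$, the integrand in (\ref{e3})
is nonnegative and $\eta_3\le C(1/b-2)$. Since $\xi\le B$, Eq.~(\ref{low}) gives
$\eta_2-\eta_3\ge wB/12$.

The flow of $(r,b)$ is autonomous in the variable $S$. Moreover $S\to\infty$, for
otherwise the constants would converge and (\ref{D}) would make $C$ grow at least
as $e^{\epsilon l}$. Hence $r,b\to1$ from every initial point with $K_1\ge K_2$.
Equation (\ref{R}) then becomes that of the RA Heisenberg model, whose stable fixed
point has $C=0.309\epsilon$ \cite{PRB}. This confirms the conclusion of
Ref.~\cite{F} for large anisotropy. Near this fixed point $d\ln(g/K_1)/dl=s-C$, so
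a long-range tail changes the universality class when $s>0.309\epsilon$.

Now let $g_0>0$ and $s=O(\epsilon)$. The condition $g\le K_1$ is preserved because
$\eta_1\ge sg/K_1-2C$. The ratio $b$ stays bounded. Indeed, $(\eta_2-\eta_3)/w$ is
a quadratic polynomial in $b$ whose coefficients are bounded below uniformly in
$r$, and the leading one is at least $1/3$. Thus
\be\label{as}
\eta_1\le s+O(C),\qquad\eta_2\ge wF_2-O(C),\qquad\eta_{3,0}=wF_{3,0}+O(C).
\ee
Equation (\ref{F}) implies $F_3\ge3/2$, $F_3-5F_0=8/3-2\lambda>0$ and
$F_2+7F_3/5\ge r/12$. Together with the last inequality in (\ref{D}) this yields
\be\label{w}
\frac{d\ln w}{dl}\le\epsilon-\frac75wF_3+O(C),\qquad
\frac{d\ln(wr)}{dl}\le\epsilon+s-\frac{wr}{12}+O(C).
\ee

Suppose that $s>5\epsilon/7$ and $w(0)=\delta\epsilon$ with $\delta\le1$. We follow
the flow as long as $S\le1$. In this paragraph $\lesssim$ hides constants that
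depend on $s/\epsilon$ and on the initial elastic constants, but not on $\delta$
or $l$. We have $K_1\ge g\gtrsim e^{sl}$. The second inequality in (\ref{w}) gives
$wr\lesssim\epsilon$, so the largest coupling of the theory remains small. Since
$F_2>0$ at large $r$, we have $\ln r\lesssim1+sl$ and hence
$F_3\lesssim1+\epsilon l$. The function $Z=\exp\int wF_3\,dl$ equals $K_3$ within
a bounded factor. The first inequality in (\ref{w}) gives
$wZ^{7/5}\lesssim\delta\epsilon e^{\epsilon l}$. Integrating
$dZ^{7/5}/dl=\frac75F_3wZ^{7/5}$ we find
$Z^{7/5}\lesssim(1+\epsilon l)e^{\epsilon l}$. Therefore
\be\label{LRO}
C\le wb=wr\frac{K_3}{K_1}\lesssim\epsilon\min\left\{\delta e^{\epsilon l},\;
(1+\epsilon l)e^{-(s-5\epsilon/7)l}\right\}.
\ee
The integral of the right side over all $l$ tends to zero with $\delta$. For weak
disorder $S$ thus never reaches 1, and the system has LRO.

Suppose instead that $s<5\epsilon/8$. From $K_3\lesssim K_1$ and (\ref{as}) we
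obtain $\int wF_3\,dl\le sl+O(1+S)$. Hence
$K_3^{3/2}K_0^{1/2}\lesssim e^{8sl/5+O(S)}$, and (\ref{D}) bounds $w$ from below.
Integration of that bound over the last interval of length $1/\epsilon$ gives
\[
e^{(\epsilon-8s/5)l-O(S)}\lesssim1+sl+S .
\]
So $S$ grows at least linearly and LRO is absent.

To bound $S$ from above, note that $\eta_0\ge-C$, that $\eta_3\ge-C$ for $b\le1$,
and that $\eta_2\ge-3C/2$ for $b\ge1$ by (\ref{low}). It follows that
$\min(K_2,K_3)\gtrsim e^{-3S/2}$ and $C/\Delta\lesssim e^{\epsilon l+11S/4}$. Take
the interval, ending at $l$, over which $S$ increases by one. On it (\ref{D}) and
the Schwarz inequality give
\[
1\le\int C\Delta\,dl\int\frac C\Delta\,dl\lesssim e^{-3S}e^{\epsilon l+11S/4}.
\]
Thus $S\le4\epsilon l+{\rm const}$. The correlator (\ref{corr}) lies between two
decaying powers of $L$, and the system has QLRO. These bounds leave the window
$5/8\le s/\epsilon\le5/7$ undecided.

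We turn to dipole forces. For $s=2$ the ratio $r$ soon exceeds $1/w$, and the term
$wr/12$ must be resummed. It comes from a narrow cone $q_\perp^2\sim M/K_1$, which
eventually becomes thinner than the fluctuations of the director. We write the
splay energy as the maximum over a potential $\Phi$ of
$\int[\Phi\dv{\bf n}-\Phi K_1^{-1}\Phi/2]$. Let $\chi$ be the susceptibility of the
charge $\dv{\bf n}$ and ${\cal N}$ its disorder-induced correlator, both
irreducible in $\Phi$. The potential contributes the energy
$\frac12\Tr{\cal N}(\chi+1/K_1)^{-1}$. For $K_2q_\perp^2\ll M$,
\be\label{chi}
\chi=\frac{\Pi+aq_z^2}{M},\qquad{\cal N}=\Delta\,\frac{\Pi+a'q_z^2}{M^2}.
\ee
The terms with $\Pi$ come from $\dv\bm\phi$. Those with $a$ and $a'$ come from the
nonlinear charge $-\partial_z\phi^2/2$. They are of order $C$, but inside the cone
they compete with $\Pi$.

Only the twist-bend mode contributes to $a$ and $a'$ at this order. We rescale the
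momenta so that its propagator is $1/p^2$, and call the external momentum
${\bf Q}$. Since ${\bf Q}_\perp$ is negligible, the two internal polarizations
coincide. The response and the variance of $\phi^2/2$ then give
\be\label{aa}
a=16\pi^2CQ^2\int\frac{d^4p}{(2\pi)^4}\frac1{p^4|{\bf Q}-{\bf p}|^2},\qquad
a'=8\pi^2CQ^4\int\frac{d^4p}{(2\pi)^4}\frac1{p^4|{\bf Q}-{\bf p}|^4}.
\ee
Both integrals contain the same infrared logarithm. It is due to slow modes, which
enter $\chi$ and ${\cal N}$ through one and the same operator $\Pi$. Modes whose
transverse momenta are below the cone width $\sqrt a\,|q_z|$ merely tilt the cone,
and this cuts off the logarithm. Thus $a\simeq C{\cal L}$, where
${\cal L}=\ln(1/w)$. The difference is infrared finite:
\be\label{diff}
a-a'=-16\pi^2CQ^2\int\frac{d^4p}{(2\pi)^4}
\frac{{\bf p}({\bf Q}-{\bf p})}{p^4|{\bf Q}-{\bf p}|^4}=C .
\ee
Indeed, $1/p^4$ is the Fourier transform of $-\ln|x|/8\pi^2$. The integral with its
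minus sign is therefore the transform of $1/(64\pi^4x^2)$, which is
$1/(16\pi^2Q^2)$.

Up to a term regular in the cone, the energy of the potential at given $q_z,q_4$ is
\[
-\frac{\Delta}{2M}\left(Cq_z^2+\frac M{K_1}\right)\Tr(\Pi+m^2)^{-1},\qquad
m^2=C{\cal L}q_z^2+\frac M{K_1}.
\]
Equation (\ref{Landau}) now gives
\be\label{res}
\eta_2=\frac C3\left\langle
\frac{q_z^2\,(Cq_z^2+M/K_1)}{(C{\cal L}q_z^2+M/K_1)^2}\right\rangle,
\ee
where the average is over the angle in the $(\sqrt{K_3}q_z,\sqrt{K_0}q_4)$ plane.
For $wr{\cal L}\ll1$ this is the one-loop value $wr/12$. For $K_1\to\infty$ it
saturates at $\eta_2=1/(3{\cal L}^2)$.

The omitted terms are small by power counting. Additional loops with momenta
outside the cone bring powers of $w$, up to logarithms. Slow modes with momenta of
the order of the cone width shift $m^2$ by about $Cq_z^2$, a relative correction
$1/{\cal L}$. They do not alter the factor $a-a'$, since they are contained in
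$\Pi$. Insertions of $\Phi$ loops into slow lines describe the running of $K_2$
itself. Over the range $\delta l\sim{\cal L}$ spanned by (\ref{aa}) their relative
effect is $\eta_2{\cal L}\sim1/{\cal L}$. Hence (\ref{res}) holds with logarithmic
accuracy at small $w$.

All the other rates, apart from that of $K_1$, are only logarithmically sensitive
to the cone and are of order $w{\cal L}$. Thus $b$ decays at the rate $\eta_2$. In
the limit $b\to0$ we may use $F_3\simeq\frac54\ln r$ and $F_0\simeq\frac14\ln r$,
with $\ln r$ cut off at ${\cal L}$. The cusp term in the flow of $\Delta$ is
irrelevant here, because the typical angle $\sqrt C$ shrinks at a rate much larger
than $w{\cal L}$. So $d\ln\Delta/dl=\eta_0$, and (\ref{def}) gives
\be\label{wd}
\frac{d\ln w}{dl}=\epsilon-\frac74\,w\ln\frac1w .
\ee
This equation has a stable fixed point $w\ln(1/w)=4\epsilon/7$. With logarithmic
accuracy its exponents are
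\be\label{exp}
\eta_2=\frac1{3\ln^2(1/\epsilon)},\qquad\eta_3=\frac{5\epsilon}7,\qquad
\eta_0=\frac{d\ln\Delta}{dl}=\frac\epsilon7 .
\ee
At small $\epsilon$ we have $\eta_2\gg\eta_3$. Hence
$C\propto L^{-(\eta_2-\eta_3)}$, the integral $S$ converges, and the dipolar system
has LRO. The conclusion would be the same with a cusp, which can only reduce $w$.

The ordering is not an artifact of the inert coordinate $x_4$. In the continuation
of Ref.~\cite{FA} the vector ${\bf n}$ has $D$ components and the cone has three
transverse dimensions. The right side of (\ref{Landau}) becomes
$-q_z^2t^2/(96\pi m^3)$, and the coupling is
$w\propto\Delta e^{\epsilon l}K_2^{-1/2}K_3^{-3/2}$. The same steps give
$\eta_2\propto w^{1/2}{\cal L}^{-3/2}$ with a positive coefficient, while $\eta_3$
and $d\ln\Delta/dl$ are $O(w)$. The fixed point then has $\eta_2=2\epsilon$ and
$C\propto L^{-2\epsilon}$, which again means LRO.

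The ordered phase scatters light differently from the QLRO state. Besides a Bragg
term at $q=0$, the Born cross-section has a diffuse part proportional to
$\Delta/(K_2q_\perp^2+M)^2$. The constants are taken at the scale where the flow is
stopped by ${\bf q}$. By (\ref{exp}) the diffuse intensity behaves as
\be\label{scat}
q^{-4+2/(3\ln^2\epsilon)}\quad({\bf q}\perp\langle{\bf n}\rangle),\qquad
q^{-4+9\epsilon/7}\quad({\bf q}\parallel\langle{\bf n}\rangle),
\ee
in place of the isotropic law $q^{-4+2.9\epsilon}$ of Ref.~\cite{F}.

Our calculation does not decide whether this phase extends to $D=3$. The formulas
(\ref{exp}) cannot be used at $\epsilon=1$, and two-loop results show that the
extrapolation is uncertain even for short-range forces \cite{LW}. In a
ferroelectric nematic, moreover, free ions limit the dipolar regime to scales below
the screening length. In conclusion, near four dimensions QLRO withstands any Frank
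anisotropy with $K_1\ge K_2$ and a sufficiently weak long-range tail. A stronger
tail, and the dipole interaction in particular, makes the twist constant diverge
and replaces QLRO with LRO.

\begin{thebibliography}{99}
\bibitem{HPZ} R. Harris, M. Plischke and M.J. Zuckermann, Phys. Rev. Lett.
{\bf 31}, 160 (1973).
\bibitem{IM} Y. Imry and S.K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).
\bibitem{NF} X. Chen {\it et al.}, Proc. Natl. Acad. Sci. USA {\bf 117}, 14021
(2020).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{DHP} P. Dario, M. Harel and R. Peled, arXiv:2101.01711.
\bibitem{DF} D.S. Fisher, Phys. Rev. B {\bf 31}, 7233 (1985).
\bibitem{PRB} D.E. Feldman, Phys. Rev. B {\bf 61}, 382 (2000).
\bibitem{F} D.E. Feldman, Phys. Rev. Lett. {\bf 84}, 4886 (2000);
arXiv:cond-mat/9912111.
\bibitem{LW} P. Le Doussal and K.J. Wiese, Phys. Rev. Lett. {\bf 96}, 197202
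(2006).
\bibitem{TT} M. Tissier and G. Tarjus, Phys. Rev. B {\bf 74}, 214419 (2006).
\bibitem{FK} A.A. Fedorenko and F. K\"uhnel, Phys. Rev. B {\bf 75}, 174206 (2007).
\bibitem{F97} D.E. Feldman, Phys. Rev. B {\bf 56}, 3167 (1997).
\bibitem{AGP} G. Ayton, M.J.P. Gingras and G.N. Patey, Phys. Rev. E {\bf 56}, 562
(1997).
\bibitem{Toner} J. Toner, Phys. Rev. Lett. {\bf 68}, 1331 (1992).
\bibitem{RT} L. Radzihovsky and J. Toner, Phys. Rev. B {\bf 60}, 206 (1999).
\bibitem{XR} X. Xing and L. Radzihovsky, Phys. Rev. Lett. {\bf 90}, 168301 (2003).
\bibitem{DDK} I.E. Dzyaloshinskii, S.G. Dmitriev and E.I. Kats, Sov. Phys. JETP
{\bf 41}, 1167 (1975).
\bibitem{Landau} L.D. Landau, Z. Phys. {\bf 64}, 629 (1930).
\bibitem{Polyakov} A.M. Polyakov, Phys. Lett. B {\bf 59}, 79 (1975).
\bibitem{Sak} J. Sak, Phys. Rev. B {\bf 8}, 281 (1973).
\bibitem{FA} M.E. Fisher and A. Aharony, Phys. Rev. Lett. {\bf 30}, 559 (1973).
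\end{thebibliography}

\end{document}
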